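\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pb}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\bmo}{\mathsf{bmo}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Atomic decomposition for $0<p\le 1$]
{Atomic decomposition of noncommutative martingale Hardy spaces for $0<p\le1$}
\author{Claude}
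\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conditioned Hardy space $\h_p^c$ of noncommutative martingales
has an atomic decomposition with $p$-summable coefficients for every $0<p\le1$.
This answers a question of Bekjan, Chen, Perrin and Yin. The decomposition is
explicit, and the sum of the $p$-th powers of the coefficients is controlled
with an absolute constant. We compute the best constant for commutative
algebras. The noncommutative best constant tends to $\sqrt2$ as $p\to1$, and
is strictly larger than the commutative one for small $p$. We also show that
$\h_\infty^c$ cannot replace $\bmo^c$ in complex interpolation.
\end{abstract}

\maketitle

\section*{Introduction}

A classical martingale $f$ whose conditioned square function $s(f)$ lies in
$L_p$, $0<p\le1$, is a sum of atoms with $p$-summable coefficients. This goes
back to Herz \cite{H} and Weisz \cite{W}. One stops $f$ just before its
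conditioned square function exceeds $2^k$, and takes differences of consecutive
stopped martingales. The argument works for arbitrarily small $p$ because the
set on which stopping occurs is exactly $\{s(f)>2^k\}$.

Bekjan, Chen, Perrin and Yin \cite{BCPY} introduced noncommutative atoms and
obtained the atomic decomposition of $\h_1^c(\M)$ by duality. They asked whether
it holds for $0<p<1$ \cite[Problem 3]{BCPY}. Hong and Mei \cite{HM} treated
$(1,q)$-atoms for finite $q$. The closest work to ours is that of Chen,
Randrianantoanina and Xu \cite{CRX}. They gave a constructive proof for $p=1$,
and showed that $(p,q)$-atoms generate the same space for all $2\le q\le\infty$.
For $p<1$ they decomposed $\h_p^c(\M)$ into the more general algebraic atoms.
This gives a decomposition into ordinary atoms with coefficients in $\ell_1$,
which suffices to identify the dual space. They left open whether the
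coefficients can be taken in $\ell_p$, as is needed to characterize
$\h_p^c(\M)$.

We prove that they can. For every $0<p\le1$, each $x\in\h_p^c(\M)$ is a sum
$\sum_k\lambda_ka_k$ of $(p,2)_c$-atoms and an initial term, with
\[
\sum_k|\lambda_k|^p\le 13\,\|x\|_{\h_p^c}^p .
\]
With $100$ in place of $13$ one may use $(p,\infty)_c$-atoms. The atoms are
built from Cuculescu's projections \cite{Cu}. The usual weak type bound for
these projections involves the first moment of $s_c(x)^2$, which is of no use
here. Our main observation is that for an \emph{increasing} sequence it can be
replaced by a logarithmic moment, if one estimates determinants instead of
traces.

We then study the best constant $K_p$ in the above inequality, for martingales
starting from $0$. The result of \cite{BCPY} gives $K_1\le\sqrt2$. We show that
among commutative algebras the best constant is
\[
\kappa_p=\frac{(1-p/2)^{1-p/2}}{p}\,\inf_{u>0}\frac{(2\sinh u)^p}{u},
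\]
and that $K_p\to K_1=\kappa_1=\sqrt2$ as $p\to1$. One might expect
$K_p=\kappa_p$ for all $p$. This is false for small $p$, already for
martingales with values in $2\times2$ matrices. We do not determine the exact
value of $K_p$ for $p<1$.

Section 1 fixes notation, and Section 2 contains the atomic decomposition.
In Section 3 we express the atomic quasinorm by means of weights, and in
Section 4 we use this formula to study $K_p$. Section 5 gives a negative answer
to \cite[Problem 5]{BCPY} on complex interpolation.

\section{Preliminaries and notation}

Let $\M$ be a von Neumann algebra with a normal faithful finite trace $\tau$.
Let $(\M_n)_{n\ge1}$ be a filtration with $\mathrm w^*$-dense union and trace
preserving conditional expectations $\E_n$. We take $\tau(1)=1$ unless otherwise
stated. Multiplying $\tau$ by a constant multiplies the $p$-th powers of all the
quasinorms below by that constant. Euler's number is written $\ee$.

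For $x\in L_2(\M)$ put $x_n=\E_nx$, $dx_{n+1}=x_{n+1}-x_n$ and
\[
s_c(x)^2=|x_1|^2+\sum_{n\ge1}\E_n|dx_{n+1}|^2,\qquad
\|x\|_{\h_p^c}=\|s_c(x)\|_p .
\]
Let $\F=\bigcup_n\M_n$ and $\F_0=\{x\in\F:x_1=0\}$. For $p<\infty$ the space
$\h_p^c(\M)$ is the completion of $\F$, while $\h_\infty^c(\M)$ consists of the
martingales with bounded $s_c(x)$. Row spaces are defined by taking adjoints.

Except in Section 5, we assume $0<p\le1$ and write
\[
\gamma=\frac p2,\qquad r=\frac{\gamma}{1-\gamma}\in(0,1].
\]
Junge \cite{J} constructed linear maps $u_n$, with values in columns over
$L_2(\M_n)$, such that $u_n(y)^*u_n(y)=\E_n|y|^2$. Hence $\|\cdot\|_{\h_p^c}^p$
is subadditive, and $x\mapsto\E_n|dx_{n+1}|^2$ is continuous from $\h_p^c(\M)$
to $L_\gamma(\M)$. Both $L_2(\M)$ and $L_p(\M_1)$ embed contractively in
$\h_p^c(\M)$. The maps $x\mapsto x_1$ and $x\mapsto x-x_1$ are contractions on
this space.

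For $x=\sum_{n=1}^Ndx_{n+1}\in\F_0$ we always use the notation
\[
D_n=\E_n|dx_{n+1}|^2,\qquad A_n=D_1+\dots+D_n\in\M_n,\qquad A_0=0.
\]
Thus $\|x\|_{\h_p^c}^p=\tau(A_N^\gamma)$.

We refer to \cite{FK} for singular numbers, H\"older's inequality, Fatou's lemma
and the subadditivity of $\|\cdot\|_r^r$. We also need two standard facts, proved
in \cite[Section 3]{BCPY}. For $a,b\in\M^+$ with $a$ invertible and
$f\in C^1(0,\infty)$,
\begin{align}
\frac{d}{dt}\,\tau\big(f(a+tb)\big)&=\tau\big(f'(a+tb)\,b\big)\qquad(t\ge0),
\label{eq:der}\\
\gamma\,\tau\big((a+b)^{\gamma-1}b\big)&\le\tau\big((a+b)^\gamma-a^\gamma\big).
\label{eq:conc}
\end{align}

\section{Atomic decompositions for $0<p\le1$}

We use the atoms of \cite{BCPY} for $q=2$, and those of \cite{HM,CRX} for
larger $q$.

\begin{definition}
Let $2\le q\le\infty$. An element $a\in L_2(\M)$ is a \emph{$(p,q)_c$-atom} if,
for some $n\ge1$ and some nonzero projection $e\in\M_n$,
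\[
\E_na=0,\qquad a=ae,\qquad \|s_c(a)\|_q\le\tau(e)^{1/q-1/p}.
\]
For $x\in\h_p^c(\M)$ let $\|x\|_{\at,q}^p$ be the infimum of
$\sum_k|\lambda_k|^p$ over all expansions $x=\sum_k\lambda_ka_k$ converging in
$\h_p^c(\M)$, where each $a_k$ is a $(p,q)_c$-atom or lies in the unit ball of
$L_p(\M_1)$. The space $\h_p^{c,\at}(\M)$ consists of those $x$ with
$\|x\|_{\at,2}<\infty$.
\end{definition}

An atom satisfies $s_c(a)=s_c(a)e$, so H\"older's inequality gives
\[
\|x\|_{\h_p^c}\le\|x\|_{\at,2}\le\|x\|_{\at,q}\le\|x\|_{\at,\infty}.
\]
Our main result reverses these inequalities.

\begin{theorem}\label{th:main}
For every $0<p\le1$ we have $\h_p^c(\M)=\h_p^{c,\at}(\M)$. Moreover, every
$x\in\h_p^c(\M)$ satisfies
\[
\|x\|_{\at,2}^p\le13\,\|x\|_{\h_p^c}^p
\qquad\text{and}\qquad
\|x\|_{\at,\infty}^p\le100\,\|x\|_{\h_p^c}^p .
\]
The same holds for the row spaces.
\end{theorem}

For a projection $e$ and an invertible $b\in\M^+$, put
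$\delta_e(b)=\tau(\log(ebe))$. The logarithm is taken in $e\M e$, and
$\delta_0=0$. For matrices, the next lemma is the classical monotonicity of the
determinant of a Schur complement.

\begin{lemma}\label{le:det}
If $f\le e$ are projections, then $\delta_e-\delta_f$ is nondecreasing on the
invertible elements of $\M^+$.
\end{lemma}

\begin{proof}
Let $b_e^{-1}$ be the inverse of $ebe$ in $e\M e$. Then
$P_e=b^{1/2}b_e^{-1}b^{1/2}$ is a projection and $P_eP_f=P_f$. Thus
$b_f^{-1}\le b_e^{-1}$. By \eqref{eq:der}, the derivative of $\delta_e-\delta_f$
at $b$ in a direction $c\ge0$ is $\tau((b_e^{-1}-b_f^{-1})c)\ge0$.
\end{proof}

Let $0=A_0\le A_1\le\dots\le A_N$ with $A_n\in\M_n$, and let $\lambda>0$.
Cuculescu's projections $q_n=q_n(\lambda)\in\M_n$ are defined by
\[
q_0=1,\qquad q_n=q_{n-1}\,\chi_{[0,\lambda]}(q_{n-1}A_nq_{n-1}).
\]
They decrease. With $p_n=q_{n-1}-q_n$ we have
\begin{equation}\label{eq:cuc}
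q_nA_nq_n\le\lambda q_n,\qquad p_nA_np_n\ge\lambda p_n,\qquad p_nA_nq_n=0 .
\end{equation}
The following estimate is the key to Theorem \ref{th:main}.

\begin{proposition}\label{pr:log}
For all $\lambda,\beta>0$,
\[
\tau\big(1-q_N(\lambda)\big)\le
\tau\big(\log_+(\ee\,\lambda^{-\beta}A_N^\beta)\big)
\le\lambda^{-\beta}\tau(A_N^\beta).
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$, and put $b_n=\eps+A_n$ and $f_n=q_n-q_N$. Then $f_{n-1}=f_n+p_n$,
and $p_nb_nf_n=0$ by \eqref{eq:cuc}. Since $b_n\le b_N$, Lemma \ref{le:det} gives
\[
\delta_{f_{n-1}}(b_N)-\delta_{f_n}(b_N)
\ge\delta_{f_{n-1}}(b_n)-\delta_{f_n}(b_n)
=\delta_{p_n}(b_n)\ge\tau(p_n)\log\lambda .
\]
Summing over $n$, we get $\tau(f_0)\log\lambda\le\delta_{f_0}(b_N)$. Subtract
$\tau(f_0)\log t$, where $t=\lambda\ee^{-1/\beta}$. Compression does not increase
singular numbers, so
\[
\beta^{-1}\tau(f_0)\le\delta_{f_0}(b_N/t)
\le\tau\big(\log_+(f_0b_Nf_0/t)\big)\le\tau\big(\log_+(b_N/t)\big).
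\]
Multiplying by $\beta$ and letting $\eps\to0$ proves the first inequality. The
second follows from $\log_+(\ee y)\le y$.
\end{proof}

Now fix levels $0<\lambda_1<\lambda_2<\cdots$ tending to infinity. As in
\cite{R1}, we make the projections monotone in the level by setting
\[
Q_n^k=\bigwedge_{i\ge k}q_n(\lambda_i)\qquad(k\ge1,\ 0\le n\le N).
\]
Put also $Q_0^0=1$, and $Q_n^0=0$ for $n\ge1$. These projections decrease in $n$,
increase in $k$, and equal $1$ once $\lambda_k\ge\|A_N\|_\infty$. Let
\[
e_{kj}=Q_{j-1}^{k-1}-Q_j^{k-1}\in\M_j\quad(k\ge1,\ 1\le j\le N),
\qquad m_k=\tau(1-Q_N^k).
\]
Only finitely many $e_{kj}$ are nonzero, and $m_0=\tau(1)$. For $k\ge1$,
\begin{equation}\label{eq:Q}
Q_n^kA_nQ_n^k\le\lambda_kQ_n^k,\quad
\sum_{j\le n}e_{kj}=1-Q_n^{k-1},\quad
m_k\le\sum_{i\ge k}\tau\big(1-q_N(\lambda_i)\big).
\end{equation}

\begin{proposition}\label{pr:two}
Let $x\in\F_0$ and $\sigma>0$. Define the levels by
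$\lambda_k^\gamma=4^k\sigma$, and put
\[
a_{kj}=\sum_{n=j}^Ndx_{n+1}\,Q_n^k\,e_{kj}.
\]
Then $\E_ja_{kj}=0$, $a_{kj}=a_{kj}e_{kj}$, $x=\sum_{k,j}a_{kj}$, and
\[
\sum_{k,j}\|a_{kj}\|_2^p\,\tau(e_{kj})^{1-\gamma}
\le c_0\|x\|_{\h_p^c}^p+4\sigma,\qquad c_0=\frac{4^{10/3}}9<11.3 .
\]
In particular, $\|x\|_{\at,2}^p\le c_0\|x\|_{\h_p^c}^p$.
\end{proposition}

\begin{proof}
The first two properties are clear. By \eqref{eq:Q},
$Q_n^k\sum_{j\le n}e_{kj}=Q_n^k-Q_n^{k-1}$, and the sum of these projections over
$k$ is $1$. Hence $x=\sum a_{kj}$. By orthogonality of martingale differences,
\[
E_k:=\sum_j\|a_{kj}\|_2^2=\sum_n\sum_{j\le n}\tau(D_nQ_n^ke_{kj}Q_n^k)
=\sum_n\tau\big(D_n(Q_n^k-Q_n^{k-1})\big).
\]
Summation by parts in $n$ and \eqref{eq:Q} give
\begin{align*}
\sum_{i=1}^kE_i=\sum_n\tau(D_nQ_n^k)
&=\tau(A_NQ_N^k)+\sum_n\tau\big(A_{n-1}(Q_{n-1}^k-Q_n^k)\big)\\
&\le\sum_{i=1}^k\lambda_i(m_{i-1}-m_i)+\lambda_km_k
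\le\sum_{i=1}^k\lambda_im_{i-1}.
\end{align*}
Here we wrote $Q_N^k=\sum_{i\le k}(Q_N^i-Q_N^{i-1})$. Since
$\lambda_k^{\gamma-1}$ decreases, summation by parts in $k$ yields
\[
\sum_k\lambda_k^{\gamma-1}E_k\le\Sigma:=\sum_k\lambda_k^\gamma m_{k-1}
=\sum_{k,j}\lambda_k^\gamma\tau(e_{kj}).
\]
Therefore, by H\"older's inequality,
\[
\sum_{k,j}\|a_{kj}\|_2^p\tau(e_{kj})^{1-\gamma}
=\sum_{k,j}\big(\lambda_k^{\gamma-1}\|a_{kj}\|_2^2\big)^\gamma
\big(\lambda_k^\gamma\tau(e_{kj})\big)^{1-\gamma}\le\Sigma .
\]
By \eqref{eq:Q} and Proposition \ref{pr:log} with $\beta=\gamma$,
\[
\Sigma=4\sigma+\sum_{k\ge1}4^{k+1}\sigma m_k
\le4\sigma+\frac{16}3\sum_{i\ge1}4^i\sigma\,
\tau\Big(\log_+\frac{\ee A_N^\gamma}{4^i\sigma}\Big).
\]
For a number $y>0$ let $u$ be the fractional part of $\log_4(\ee y/\sigma)$.
Using $t\ee^{-t}\le1/\ee$ with $t=(u+\frac13)\log4$, we find
\begin{align*}
\sum_{i\in\mathbb Z}4^i\sigma\log_+\frac{\ee y}{4^i\sigma}
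&=\ee y\sum_{l\ge0}4^{-u-l}(u+l)\log4\\
&=\frac43\,\ee y\,4^{-u}\Big(u+\frac13\Big)\log4\le\frac{4^{4/3}}3\,y .
\end{align*}
By functional calculus, $\Sigma\le4\sigma+c_0\tau(A_N^\gamma)$.
\end{proof}

The fact that $(p,2)_c$-atoms split into $(p,\infty)_c$-atoms is due to
\cite{CRX}. We give a short proof which produces a finite sum and an absolute
constant. The recursion in it is a triangular factorization in the spirit of
Arveson \cite{A}.

\begin{lemma}\label{le:infty}
Every $(p,2)_c$-atom in $\F$ is a finite linear combination of
$(p,\infty)_c$-atoms in $\F$, with coefficients $\mu_i$ such that
$\sum_i|\mu_i|^p\le60/7$.
\end{lemma}

\begin{proof}
After shifting the filtration and rescaling, we consider $a\in\F_0$ with $a=ae$,
$e\in\M_1$ and $\|a\|_2^2\le\tau(e)$. We must obtain
$\sum|\mu_i|^p\le\frac{60}7\tau(e)$. The operators $D_n,A_n$ associated with $a$
lie in $e\M_ne$. We form all projections and inverses in $e\M e$, using the
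levels $\lambda_k=8^k$. Then $m_0=\tau(e)$. Proposition \ref{pr:log} with
$\beta=1$ gives $m_k\le\frac87\,8^{-k}\tau(e)$ for $k\ge1$.

Choose $K\ge1$ with $8^K\ge\|A_N\|_\infty$, and put
\[
c_{kj}=16^ke_{kj},\qquad
v_n=\sum_{j\le n}\sum_kc_{kj}=\sum_{k=1}^K16^k(e-Q_n^{k-1}).
\]
For $n\ge1$ and any vector $\xi$, \eqref{eq:Q} and the Cauchy--Schwarz
inequality give
\[
\|A_n^{1/2}\xi\|^2\le\Big(\sum_{k=1}^K8^{k/2}\|(Q_n^k-Q_n^{k-1})\xi\|\Big)^2
\le(1-2^{-K})\langle v_n\xi,\xi\rangle .
\]
Since $v_n\ge16e$, the operator $R_n=v_n-A_n$ is positive and invertible. With
$R_0=0$, set
\[
T_n=R_n+D_n=R_{n-1}+\sum_kc_{kn}.
\]
Define $z_n^{kj}\in e\M_ne$ for $n\ge j$ by
\[
z_j^{kj}=T_j^{-1}c_{kj},\qquad z_n^{kj}=T_n^{-1}R_{n-1}z_{n-1}^{kj}\quad(n>j).
\]
By induction on $n$, $\sum_{j\le n}\sum_kz_n^{kj}=e$. Thus $a$ is the sum of the
elements $b_{kj}=\sum_{n\ge j}da_{n+1}z_n^{kj}$. They satisfy $\E_jb_{kj}=0$ and
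$b_{kj}=b_{kj}e_{kj}$.

If $0\le y\le T$ and $T$ is invertible, then $yT^{-1}y\le y$. Omitting the
superscripts, we deduce
\[
z_j^*(R_j+D_j)z_j\le c_{kj},\qquad
z_n^*(R_n+D_n)z_n\le z_{n-1}^*R_{n-1}z_{n-1}\quad(n>j).
\]
Adding these inequalities gives $s_c(b_{kj})^2=\sum_nz_n^*D_nz_n\le c_{kj}$. So
each nonzero $b_{kj}$ is $4^k\tau(e_{kj})^{1/p}$ times a $(p,\infty)_c$-atom.
Finally,
\[
\sum_{k,j}4^{kp}\tau(e_{kj})\le\sum_k4^km_{k-1}
\le\Big(4+\frac87\sum_{k\ge2}4^k8^{1-k}\Big)\tau(e)=\frac{60}7\tau(e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $x\in\F$ write $x=x_1+(x-x_1)$. Proposition \ref{pr:two} and Lemma
\ref{le:infty} give the two estimates, with finite decompositions, since
$1+c_0<13$ and $1+\frac{60}7c_0<100$. Given $\eps>0$, any $x\in\h_p^c(\M)$ is a
sum $\sum_ix^{(i)}$ with $x^{(i)}\in\F$ and
$\sum_i\|x^{(i)}\|_{\h_p^c}^p\le\|x\|_{\h_p^c}^p+\eps$. It remains to decompose
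each $x^{(i)}$. The row case follows by taking adjoints.
\end{proof}

\begin{remark}
(i) Elements of $\F$ have finite decompositions. Hence a linear map from $\F$ to
a $p$-Banach space extends boundedly to $\h_p^c(\M)$ as soon as it is uniformly
bounded on the $(p,\infty)_c$-atoms of $\F$ and is $L_p$-bounded on $\M_1$. This
applies to the inclusion of $\F$ in $L_p(\M)$. Our series therefore also converge
in $L_p(\M)$, which is the mode of convergence used in \cite{CRX}.

(ii) The mixed space of \cite{BCPY} is $\h_p=\h_p^d+\h_p^c+\h_p^r$, where
$\|x\|_{\h_p^d}^p=\sum_n\|dx_n\|_p^p$. We obtain
$\h_p=\h_p^d+\h_p^{c,\at}+\h_p^{r,\at}$ for all $0<p\le1$.

(iii) The decomposition persists, with the same constants, if $\tau$ is only
semifinite on $\M_1$. In that case $\h_p^c(\M)$ is the completion of the finite
martingales lying in some $e\M e$ with $e\in\M_1$ of finite trace, and one works
in these corners.
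\end{remark}

\section{A weighted formula for the atomic quasinorm}

Following Herz, the quasinorm of $\h_p^c(\M)$ is described in
\cite[Section 3]{BCPY} by increasing weights, with a condition on their size.
The atomic quasinorm has an exact description of the same kind, with a condition
on the increments. Let $\V$ be the class of sequences
$0=v_0\le v_1\le\dots\le v_N$ such that $v_n\in L_r(\M_n)$ and $v_1$ has a bounded
inverse. For $x\in\F_0$ and $v\in\V$ put
\[
I(v)=\sum_{n=1}^N\tau(D_nv_n^{-1}),\qquad
J(v)=\sum_{n=1}^N\tau\big((v_n-v_{n-1})^r\big).
\]

\begin{proposition}\label{pr:weights}
For $x\in\F_0$,
\[
\|x\|_{\at,2}^p=\inf_{v\in\V}I(v)^\gamma J(v)^{1-\gamma}
=\inf_{v\in\V}\big(\gamma I(v)+(1-\gamma)J(v)\big).
\]
\end{proposition}

\begin{proof}
Suppose first that the increments of $v$ have finite spectrum. Then
$v_n=\sum_{n_i\le n}t_ie_i$ and $J(v)=\sum_it_i^r\tau(e_i)$, for finitely many
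$t_i>0$ and projections $e_i\in\M_{n_i}$. The elements
$b_i=\sum_{n\ge n_i}dx_{n+1}v_n^{-1}t_ie_i$ are multiples of atoms. Their sum is
$x$, and $\sum_it_i^{-1}\|b_i\|_2^2=I(v)$. By H\"older's inequality,
\[
\|x\|_{\at,2}^p\le\sum_i\|b_i\|_2^p\tau(e_i)^{1-\gamma}
\le I(v)^\gamma J(v)^{1-\gamma}\le\gamma I(v)+(1-\gamma)J(v).
\]
For general $v$, approximate each increment from below by simple functions of
it. The inverses of the resulting weights are uniformly bounded and converge in
measure, so the estimate passes to the limit.

Conversely, let $x=\sum_i\lambda_ia_i$ with $\lambda_i\ne0$ and
$L=\sum_i|\lambda_i|^p<\infty$. Applying $y\mapsto y-y_1$, we may assume that each
$a_i$ is an atom, with time $n_i$ and projection $e_i$. Put $b_i=\lambda_ia_i$ and
define $t_i$ by $t_i^r\tau(e_i)=|\lambda_i|^p$. Then
$t_i^{-1}\|b_i\|_2^2\le|\lambda_i|^p$. The weights
$v_n=\eps+\sum_{n_i\le n}t_ie_i$, $n\ge1$, satisfy $J(v)\le\eps^r+L$. The column
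$(t_i^{1/2}e_iv_n^{-1/2})_{n_i\le n}$ is a contraction. Hence every partial sum
$y$ of $\sum_ib_i$ satisfies
\[
\sum_n\|dy_{n+1}v_n^{-1/2}\|_2^2\le\sum_n\sum_it_i^{-1}\|d(b_i)_{n+1}\|_2^2\le L .
\]
Along the partial sums, $\E_n|dy_{n+1}|^2\to D_n$ in measure. Fatou's lemma gives
$I(v)\le L$, and we let $\eps\to0$.
\end{proof}

Our examples will have the following form. Let $(\G_n)$ be a classical
filtration, and let $C_n$ be bounded $\G_n$-measurable positive $d\times d$
matrices. Let $\epsilon_{n+1}$ be a $\G_{n+1}$-measurable symmetric sign
independent of $\G_n$. Let $F_1\supset\dots\supset F_N$ be events, jointly
independent of $\bigvee_n\G_n$, with probabilities $\pi_n>0$; put
$\pi_{N+1}=0$. Take for $\M_n$ the bounded matrix functions measurable with
respect to $\G_n$ and the $F_i$ with $i\le n$. We use the trace $\EE\,\Tr$, and set
\begin{equation}\label{eq:model}
dx_{n+1}=\epsilon_{n+1}\mathbf 1_{F_n}C_n^{1/2}\qquad(1\le n\le N).
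\end{equation}
On $F_n$ a weight $v_n$ agrees with a $\G_n$-measurable matrix $V_n$. Therefore
\begin{align}
\|x\|_{\h_p^c}^p&=\sum_n(\pi_n-\pi_{n+1})\,\EE\,\Tr\,(C_1+\dots+C_n)^\gamma,
\label{eq:mnorm}\\
\|x\|_{\at,2}^p&\ge\inf_V\sum_n\pi_n\,\EE\,\Tr
\big(\gamma C_nV_n^{-1}+(1-\gamma)(V_n-V_{n-1})^r\big).\label{eq:mat}
\end{align}
The infimum is over $(\G_n)$-adapted sequences $0=V_0\le V_1\le\dots\le V_N$ with
$V_1$ invertible.

\section{Best constants}

Let $K_p$ be the least constant such that
$\|x\|_{\at,2}^p\le K_p\|x\|_{\h_p^c}^p$ for all algebras, all filtrations and all
$x\in\F_0$. Recall that
\[
\kappa_p=\frac{(1-\gamma)^{1-\gamma}}p\,\mu,\qquad\text{where }\
\mu=\inf_{u>0}\frac{(2\sinh u)^p}u .
\]

\begin{theorem}\label{th:const}
The following statements hold.
\begin{enumerate}[\rm(i)]
\item For $0<p\le1$, the best constant among commutative algebras is $\kappa_p$.
Moreover $\sqrt2\le\kappa_p\le K_p<11.3$.
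\item $\lim_{p\to1}K_p=K_1=\sqrt2$.
\item $\liminf_{p\to0}K_p>\ee=\lim_{p\to0}\kappa_p$. Thus $K_p>\kappa_p$ for all
sufficiently small $p$.
\end{enumerate}
\end{theorem}

The upper bound in the commutative case uses a randomly shifted geometric grid.
This device is familiar from the online bidding problem, whose optimal ratio is
also $\ee$; see \cite{CKNY}.

\begin{proof}[Proof of Theorem \ref{th:const}\,\rm(i)]
Let $\M$ be commutative, and fix $u,\eps>0$. For $y\in[0,2u)$ let $g_y(t)$ be the
least number of the form $\ee^{y+2uk}$, $k\in\mathbb Z$, which is at least
$t^{1-\gamma}$. Take $v_n=g_y(\eps+A_n)$ and put $B=\eps+A_N$. Each increment of
$v$ is a sum of gaps of the grid, so pointwise
\[
\sum_n\frac{D_n}{v_n}\le\int_0^B\frac{dt}{g_y(t)},\qquad
\sum_n(v_n-v_{n-1})^r\le\frac{(1-\ee^{-2u})^r}{1-\ee^{-2ur}}\,g_y(B)^r .
\]
The mean of $g_y(t)^s$ over $y$ is $t^{(1-\gamma)s}(\ee^{2us}-1)/(2us)$. So the
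means of $I(v)$ and $J(v)$ are at most
\[
\frac{1-\ee^{-2u}}{2u\gamma}\,\tau(B^\gamma)\qquad\text{and}\qquad
\frac{(\ee^{2u}-1)^r}{2ur}\,\tau(B^\gamma).
\]
Proposition \ref{pr:weights} and H\"older's inequality give
\[
\|x\|_{\at,2}^p\le(1-\gamma)^{1-\gamma}\frac{(2\sinh u)^p}{pu}\,\tau(B^\gamma).
\]
Now let $\eps\to0$ and optimize in $u$.

For the lower bound fix $\rho>1$. Use \eqref{eq:model} with $d=1$ and
\[
\pi_n=\rho^{-\gamma(n-1)},\qquad \pi_nC_n=W_n-W_{n-1},
\]
where $W_0=0$ and $W_n=\rho^{(1-\gamma)n}$ for $n\ge1$. For numbers
$0<V_1\le\dots\le V_N$, summation by parts turns the sum in \eqref{eq:mat} into
\[
\gamma\frac{W_N}{V_N}+(1-\gamma)V_1^r+\sum_{n=2}^N\Big[\gamma W_{n-1}
\Big(\frac1{V_{n-1}}-\frac1{V_n}\Big)+(1-\gamma)\pi_n(V_n-V_{n-1})^r\Big].
\]
Write $V_n/V_{n-1}=\ee^{2u_n}$, and note that $W_{n-1}^\gamma\pi_n^{1-\gamma}=1$.
By the arithmetic--geometric mean inequality, the $n$-th bracket is at least
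$(2\sinh u_n)^p\ge\mu u_n$. The functions $\gamma y-\frac\mu2\log y$ and
$(1-\gamma)y^r-\frac\mu2\log y$ are bounded below. Applying this at $y=W_N/V_N$
and $y=V_1$ respectively, we obtain
\[
\|x\|_{\at,2}^p\ge\frac\mu2(1-\gamma)N\log\rho-O(1)\qquad(N\to\infty).
\]
On the other hand, $C_1+\dots+C_n\sim\rho^n(\rho^{1-\gamma}-1)/(\rho-1)$. By
\eqref{eq:mnorm},
\[
\frac1N\|x\|_{\h_p^c}^p\longrightarrow
(\rho^\gamma-1)\Big(\frac{\rho^{1-\gamma}-1}{\rho-1}\Big)^\gamma .
\]
Dividing, and letting $N\to\infty$ and then $\rho\to1$, gives the lower bound
$\kappa_p$.

Finally, $(2\sinh u)^p\ge2\sinh(pu)\ge2pu$, so
$\kappa_p\ge2(1-\gamma)^{1-\gamma}\ge\sqrt2$. The bound $K_p<11.3$ is Proposition
\ref{pr:two}.
\end{proof}

Near $p=1$ the projections of Section 2 lose too much, and we construct the
weights by a variational argument instead. For $p<1$ put $\theta=1-r$ and
\[
k_p=\int_0^\infty\frac{\theta^\theta\,ds}{\theta^\theta+\theta s+s^2}
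\bigg/\int_0^\infty\frac{ds}{1+s^{1+r}} .
\]
By dominated convergence, $k_p\to1$ as $p\to1$.

\begin{lemma}\label{le:ekeland}
Let $p<1$, and let $B\in\M^+$ and $w\in L_r^+(\M)$ have bounded inverses. There
is $\tilde w\ge w$ in $L_r(\M)$ such that
\[
\tau\big((\tilde w-w)^r\big)+\tau(B\tilde w^{-1})\le\tau(Bw^{-1})
\qquad\text{and}\qquad k_p\tilde w^{-1}\le B^{\gamma-1}.
\]
\end{lemma}

\begin{proof}
The set $X=\{z\in L_r(\M):z\ge w\}$ is complete for the metric $\|z-z'\|_r^r$. The
function $\Phi(z)=\tau(Bz^{-1})$ is nonnegative and continuous on $X$. Ekeland's
principle \cite{E} provides $\tilde w\in X$ with
\[
\Phi(\tilde w)+\|\tilde w-w\|_r^r\le\Phi(w),\qquad
\Phi(\tilde w)\le\Phi(z)+\|z-\tilde w\|_r^r\quad(z\in X).
\]
Put $y=\tilde w^{-1}$. Fix $t>0$, and let $f$ be the support of the positive part
of $Z=yBy-t^{r-1}(1+ty)$. Suppose $f\ne0$, and let $g$ be the inverse of
$f(t^{-1}+y)f$ in $f\M f$. Then $(\tilde w+tf)^{-1}=y-ygy$. Taking $z=\tilde w+tf$
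gives
\[
\tau(yByg)\le t^r\tau(f)=\tau\big(t^{r-1}(1+ty)g\big).
\]
This says $\tau(Z_+g)\le0$, which is impossible. So $Z\le0$, or equivalently
\[
t^{1-r}y^2(1+ty)^{-1}\le B^{-1}\qquad(t>0).
\]
Take $t=\theta/s$, divide by $s^{1+r}$, and apply the operator monotone function
$a\mapsto a/(1+a)$. We get
\[
\theta^\theta y^2\big(\theta^\theta y^2+\theta sy+s^2\big)^{-1}
\le(1+s^{1+r}B)^{-1}.
\]
Integration over $s>0$ gives $k_py\le B^{-1/(1+r)}=B^{\gamma-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:const}\,\rm(ii)]
By (i), only upper bounds are needed. For $p=1$ the estimate of \cite{BCPY} is
recovered from Proposition \ref{pr:weights} and \eqref{eq:conc}, with
$v_n=(\eps+A_n)^{1/2}$.

Let $p<1$ and $\tau(A_N^\gamma)=1$. Fix $\eps>0$ and an integer $m$. Define $B_i$,
$0\le i\le mN$, by $B_{mn}=\eps+A_n$ and linear interpolation. Start from
$w_0=k_p\eps^{1-\gamma}$. For $m(n-1)<i\le mn$, obtain $w_i$ by applying Lemma
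\ref{le:ekeland} in $\M_n$ to $B_i$ and $w_{i-1}$. Then
$k_pw_i^{-1}\le B_i^{\gamma-1}$ for all $i\ge0$. Put $v_n=w_{mn}$ for $n\ge1$. By
\eqref{eq:conc},
\[
I(v)\le\frac1{k_p\gamma}.
\]
Adding the first inequalities of the lemma over $i$ gives
\[
\sum_i\tau\big((w_i-w_{i-1})^r\big)+\tau(B_{mN}v_N^{-1})
\le\frac1{k_p}\Big(\eps^\gamma+\sum_i\tau\big((B_i-B_{i-1})B_{i-1}^{\gamma-1}\big)\Big).
\]
The last sum is a Riemann sum. By \eqref{eq:der}, it tends to
$\gamma^{-1}\tau((\eps+A_N)^\gamma-\eps^\gamma)\le1/\gamma$ as $m\to\infty$. Also
$J(v)\le w_0^r+\sum_i\tau((w_i-w_{i-1})^r)$. For small $\eps$ and large $m$ we
thus have
\[
J(v)+\tau(A_Nv_N^{-1})\le\frac1{k_p\gamma}+\theta .
\]
H\"older's inequality gives
$1\le\tau(A_Nv_N^{-1})^\gamma\tau(v_N^r)^{1-\gamma}$, and $\tau(v_N^r)\le J(v)$.
Hence
\[
J(v)+J(v)^{-1/r}\le\frac1{k_p\gamma}+\theta .
\]
As $p\to1$ the right side tends to $2$ and $r\to1$. This forces $J(v)\to1$,
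uniformly in $\M$ and $x$. Proposition \ref{pr:weights} now gives
$\limsup_{p\to1}K_p\le\sqrt2$.
\end{proof}

In the example for (iii), the large eigenvector of $A_n$ turns slightly and
unpredictably. This has a negligible effect on $\|x\|_{\h_p^c}^p$, but it forces
the weights to grow earlier in the orthogonal direction.

\begin{proof}[Proof of Theorem \ref{th:const}\,\rm(iii)]
The quantity $(2\sinh u)^p/(pu)$ is at most $\ee$ for $u=1/p$. It is at least
$\ee(1-\ee^{-2})^p$ for $u\ge1$, and at least $1/p$ for $u\le1$. Hence
$\kappa_p\to\ee$.

\medskip\noindent\textbf{Step 1: the martingale.}
Let $\omega=1/50$. Fix integers $H\ge100$ and $N$, and put $\eta=\omega/H$ and
$R=\ee^{\eta/p}$. We shall let $p\to0$, so that $R\to\infty$.

Let $(\alpha_n)$ be the Markov chain on $\{0,\dots,H\}$ with $\alpha_1=0$ and the
following transitions. From $0$ it moves to $1$ with probability $\eta$, and
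otherwise stays at $0$. From $1$ it runs through $2,\dots,H$ and returns to $0$.
If $\alpha_{s+1}=1$, we call $\{s+1,\dots,s+H\}\cap[1,N]$ the \emph{excursion
after $s$}. Let $\zeta_i$ be uniform on $[0,1]$, with the $\zeta_i$, the signs
$\epsilon_i$ and the chain all independent. Let $\G_n$ be generated by
$\alpha_i,\zeta_i,\epsilon_i$ for $i\le n$. Put
\[
y_{s,n}=\sum_{i=s+1}^nR^{s+1-i}\zeta_i\in[0,2].
\]
We use \eqref{eq:model} with $d=2$ and $\pi_n=\ee^{-\eta n}$. If $\alpha_n=0$, let
$C_n=R^{2n}\mathrm{Id}$. If $n$ is in the excursion after $s$, let
$C_n=\xi_n\xi_n^*$, where $\xi_n=R^n(1,y_{s,n})^{\mathsf T}$.

For $s<i\le n$ we have $|y_{s,n}-y_{s,i}|\le2R^{s-i}$. So a unit vector
$u\perp\xi_n$ satisfies $|\langle\xi_i,u\rangle|\le2R^s$ for these $i$. It follows
that the two eigenvalues of $C_1+\dots+C_n$ are at most $5NR^{2n}$ and
$5NR^{2(n-\alpha_n)}$. By \eqref{eq:mnorm},
\[
\limsup_{p\to0}\|x\|_{\h_p^c}^p\le2+\eta\sum_{n\le N}\EE(1+\ee^{-\eta\alpha_n}).
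\]
The stationary law of the chain gives mass $\eta/(1+\omega)$ to each nonzero
state, and
\[
\frac\eta{1+\omega}\sum_{i=1}^H(1-\ee^{-\eta i})
\ge\frac{\omega-1+\ee^{-\omega}}{1+\omega}>0.48\,\omega^2 .
\]
We may therefore fix $N$ so large that
\begin{equation}\label{eq:up}
\limsup_{p\to0}\|x\|_{\h_p^c}^p\le\eta N(2-0.48\,\omega^2).
\end{equation}

\medskip\noindent\textbf{Step 2: constraints on the weights.}
Choose $V$ for which the sum in \eqref{eq:mat} is at most $\|x\|_{\at,2}^p+p$.
This stays bounded as $p\to0$, by (i). Write $V_n-V_{n-1}=gg^*+g'g'^*$ with
orthogonal $\G_n$-measurable vectors $g,g'$. We call them the \emph{generators}
of time $n$, and denote the time of a generator $g$ by $t(g)$. The \emph{level}
$\ell(g)$ is the integer with $R^{\ell(g)-1/2}\le|g|<R^{\ell(g)+1/2}$, or
$-\infty$ if $g=0$. Put $w(g)=\eta(\ell(g)-t(g)+1)$. Since $2r\ge p$,
\begin{equation}\label{eq:cost}
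\|x\|_{\at,2}^p+p\ge(1-\gamma)\,\ee^{-2\eta}\,\EE\sum_{\ell(g)\ge1}\ee^{w(g)} .
\end{equation}
Say that $g$ is \emph{alive} at $n$ if $t(g)\le n\le\ell(g)$. We claim that the
following hold on an event $G$ with $\PP(G)\to1$.
\begin{enumerate}[\rm(a)]
\item At each $n\le N$ at least one generator is alive, and at least two are alive
if $\alpha_n=0$.
\item Let $j\le n$ lie in the excursion after $s$. If $g$ is the only generator
with $t(g)\le n$ and $\ell(g)\ge j$, then $t(g)>s+n-j$.
\end{enumerate}
Indeed, $\EE\,\Tr(C_nV_n^{-1})=O(1/p)=o(R^{1/4})$. So, with probability tending to
$1$, we have $C_n\le R^{1/4}V_n$ for all $n$. On this event, if a unit vector $u$
is orthogonal to all generators with $t(g)\le n$ and $\ell(g)\ge j$, then
\[
\langle C_nu,u\rangle\le2NR^{1/4}R^{2j-1}<R^{2j-1/2}
\]
for large $R$. Taking $j=n$ gives (a).

For (b), fix $s<j\le n$ and one of the generators $g$ of time at most
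$t=s+n-j$. Choose a $\G_t$-measurable unit vector $u\perp g$. On the above event,
a failure of (b) for these data implies
\[
|u_1+y_{s,n}u_2|<R^{j-n-1/4}.
\]
For large $R$ this forces $|u_2|\ge1/4$, so $y_{s,n}$ is within $4R^{j-n-1/4}$ of
$-u_1/u_2$. Now $\zeta_{t+1}$ occurs in $y_{s,n}$ with coefficient $R^{j-n}$.
Conditioning on $\G_t$ and the other $\zeta_i$, we see that this has probability
at most $8R^{-1/4}$. The number of choices of $s,j,n,g$ does not depend on $p$.
This proves the claim.

\medskip\noindent\textbf{Step 3: counting.}
Call $g$ \emph{bad} if $\ell(g)\ge1$ and $-\omega\le w(g)\le3/4$. Let $B$ be the
number of bad generators. Put
\[
z_s=\max\{\ell(g):t(g)\le s\}-s .
\]
Let $\psi(z)=\min(z+1,H-z)$ for $0\le z<H$, and $\psi(z)=0$ otherwise.

On $G$, consider an excursion after $s$ which contains the time of no bad
generator. We show that it has at most $\psi(z_s)$ times at which only one
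generator is alive. By (a), $z_s\ge0$. Put $j=s+z_s+1$, and let $n$ be in the
excursion.

If $n<j$, some generator of time at most $s$ is alive at $n$. By (b), applied
with both indices equal to $n$, it is not the only one.

If $n\ge2j-s$, then (a) gives $g$ with $\ell(g)\ge j$ and $t(g)\le j\le s+n-j$.
By (b) there is a second generator of level at least $j$ and time at most $n$.
By the definition of $z_s$, both have their times in the excursion, so both
satisfy $w\ge-\omega$. As they are not bad, they satisfy $w>3/4$. Hence their
levels exceed $s+H$, and both are alive at $n$.

The remaining times satisfy $j\le n<2j-s$ and $n\le s+H$. There are at most
$\psi(z_s)$ of them, as asserted.

A generator $g$ is alive at no more than $w(g)_+/\eta$ times. At most $B$
excursions contain the time of a bad generator. Thus
\begin{equation}\label{eq:alive}
\sum_{\ell(g)\ge1}w(g)_+\ge2\eta N\mathbf 1_G-\omega B-\eta Z,\qquad
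Z=\sum_{s<N}\psi(z_s)\mathbf 1_{\{\alpha_{s+1}=1\}}.
\end{equation}

To bound $Z$, split $\{1,\dots,N\}$ into the maximal intervals on which the
nondecreasing sequence $z_s+s$ is constant. Each interval contributes at most
$\sum_z\psi(z)\le(H+1)^2/4$ to $\sum_s\psi(z_s)$. Suppose that its contribution
is nonzero. Then it begins at the time of a generator $g$ and contains some $s$
with $0\le\ell(g)-s<H$. In particular $w(g)>0$. So either $g$ is bad, or the
interval has more than $(3/4-\omega)/\eta=0.73/\eta$ elements. Since $z_s$ is
$\G_s$-measurable and $\PP(\alpha_{s+1}=1\mid\G_s)\le\eta$, we obtain
\[
\eta\,\EE Z\le\frac{\eta^2(H+1)^2}4\Big(\EE B+\frac{\eta N}{0.73}\Big)
\le\omega^2\,\EE B+0.35\,\omega^2\eta N .
\]
We have $\ee^w\ge\ee\,w_+$ for all $w$, and $\ee^w\ge\ee\,w_++0.07$ for
$-\omega\le w\le3/4$. As $\ee(\omega+\omega^2)<0.07$, \eqref{eq:alive} yields
\[
\EE\sum_{\ell(g)\ge1}\ee^{w(g)}\ge\ee\,\eta N\big(2\PP(G)-0.35\,\omega^2\big).
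\]
Combine this with \eqref{eq:cost} and \eqref{eq:up}, and then let $H\to\infty$,
so that $\eta\to0$. We conclude that
\[
\liminf_{p\to0}K_p\ge\ee\,\frac{2-0.35\,\omega^2}{2-0.48\,\omega^2}>\ee .\qedhere
\]
\end{proof}

\section{Interpolation with $\h_\infty$}

It is shown in \cite{BCPY} that $(\bmo^c,\h_1^c)_{1/p}=\h_p^c$ for the complex
method. Problem 5 of that paper asks whether $\bmo^c$ can be replaced by
$\h_\infty^c$. For the real method, Randrianantoanina \cite{R2} proved that it
can. For the complex method, an elementary commutative example shows that it
cannot.

\begin{proposition}
For the dyadic filtration of $L_\infty[0,1)$ and every $1<p<\infty$, we have
$(\h_\infty^c,\h_1^c)_{1/p}\ne\h_p^c$.
\end{proposition}

\begin{proof}
Let $\chi_n$ be the Haar function of modulus one on $I_n=[0,2^{-n})$, and let
$c_n(x)$ be its coefficient in a martingale $x$. Then
$s_c(x)^2\ge\sum_{n\ge1}|c_n(x)|^2\mathbf 1_{I_n}$. Hence
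\[
\Big(\sum_n|c_n(x)|^2\Big)^{1/2}\le\|x\|_{\h_\infty^c},\qquad
\sum_n2^{-n}|c_n(x)|\le2\|x\|_{\h_1^c}.
\]
Take $x=\sum_{n=1}^N2^{n/p}\chi_n$. On $I_n\setminus I_{n+1}$ its square function
is $O(2^{\min(n,N)/p})$, so $\|x\|_{\h_p^c}=O(N^{1/p})$. Let $f$ be an admissible
analytic function on the strip with $f(1/p)=x$. The function
\[
F(z)=N^{(z-1)/2}\sum_{n=1}^N2^{-nz}c_n(f(z))
\]
is bounded by $2\|f\|$ on both boundary lines, and $F(1/p)=N^{1/2+1/(2p)}$. By
the three lines theorem, the interpolation norm of $x$ is at least
$\frac12N^{1/2+1/(2p)}$. Since $\frac12+\frac1{2p}>\frac1p$, the two norms are not
equivalent. By the closed graph theorem the spaces differ.
\end{proof}

\section*{Appendix}

Theorem \ref{th:const} shows that the equivalence constant $K_p^{1/p}$ grows
exponentially in $1/p$, and gives its limit at $p=1$. It also shows that the
commutative value is not the general answer. We have not optimized the numerical
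constants in Proposition \ref{pr:two} or in the matrix example, and the following
question is left open.

\begin{pb}
Determine $K_p$ for $0<p<1$. Is $K_p>\kappa_p$ throughout this range?
\end{pb}

\begin{thebibliography}{99}

\bibitem{A} W. Arveson, \emph{Interpolation problems in nest algebras},
J. Funct. Anal. 20 (1975), 208--233.

\bibitem{BCPY} T. N. Bekjan, Z. Chen, M. Perrin and Z. Yin, \emph{Atomic
decomposition and interpolation for Hardy spaces of noncommutative martingales},
J. Funct. Anal. 258 (2010), 2483--2505; arXiv:0906.4437.

\bibitem{CRX} Z. Chen, N. Randrianantoanina and Q. Xu, \emph{Atomic
decompositions for noncommutative martingales}, arXiv:2001.08775.

\bibitem{CKNY} M. Chrobak, C. Kenyon, J. Noga and N. E. Young, \emph{Incremental
medians via online bidding}, Algorithmica 50 (2008), 455--478.

\bibitem{Cu} I. Cuculescu, \emph{Martingales on von Neumann algebras},
J. Multivariate Anal. 1 (1971), 17--27.

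\bibitem{E} I. Ekeland, \emph{On the variational principle},
J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of
$\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{H} C. Herz, \emph{Bounded mean oscillation and regulated martingales},
Trans. Amer. Math. Soc. 193 (1974), 199--215.

\bibitem{HM} G. Hong and T. Mei, \emph{John--Nirenberg inequality and atomic
decomposition for noncommutative martingales}, J. Funct. Anal. 263 (2012),
1064--1097.

\bibitem{J} M. Junge, \emph{Doob's inequality for non-commutative martingales},
J. Reine Angew. Math. 549 (2002), 149--190.

\bibitem{R1} N. Randrianantoanina, \emph{A weak type inequality for
non-commutative martingales and applications}, Proc. London Math. Soc. 91 (2005),
509--542.

\bibitem{R2} N. Randrianantoanina, \emph{P. Jones' interpolation theorem for
noncommutative martingale Hardy spaces}, arXiv:2212.08714.

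\bibitem{W} F. Weisz, \emph{Martingale Hardy spaces for $0<p\le1$},
Probab. Theory Related Fields 84 (1990), 361--376.

\end{thebibliography}

\end{document}
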